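\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\setlist{noitemsep}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathcal}
\newcommand{\La}{\Lambda}

\title{\textbf{A complete description of the wheels that force circular flow number 5}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tutte's $5$-flow Conjecture predicts that $5$ is the largest circular flow number of a bridgeless graph. Goedgebeur, Mattiolo and Mazzuoccolo described the known constructions attaining this value by means of a wheel whose edges are replaced by networks of prescribed open $5$-capacity. They determined when the construction succeeds if a single capacity is placed on an even subgraph, and they asked what happens when the capacity varies along that subgraph.

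We solve this problem, and we also remove the even subgraph: for every wheel and every assignment of capacities to its edges, we determine whether the resulting graphs have circular flow number at least $5$. The reason is always a chain of forced values, one of two parity conditions, or a monotonicity condition. The last one is described by nine infinite families and eleven sporadic configurations. If no capacity is empty, the graphs obtained have circular flow number exactly $5$.
\end{abstract}

\section{Introduction}\label{intro}

Let $r\ge2$ be a real number. A \emph{circular nowhere-zero $r$-flow} of a graph $G$ consists of an orientation and of edge values in $[1,r-1]$ which are conserved at every vertex. The infimum of the numbers $r$ for which such a flow exists is the \emph{circular flow number} $\Phi_c(G)$, see~\cite{GTZ}. Tutte's $5$-flow Conjecture~\cite{Tu} says that $\Phi_c(G)\le5$ whenever $G$ is bridgeless. It suffices to prove it for \emph{snarks}, the cyclically $4$-edge-connected cubic graphs of girth at least $5$ which are not $3$-edge-colourable. We refer to~\cite{Z} for background.

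The Petersen graph has circular flow number $5$, and Mohar~\cite{Mo} asked whether any other snark does. M\'a\v cajov\'a and Raspaud~\cite{MaRa06} found infinitely many. Esperet, Mazzuoccolo and Tarsi~\cite{EMT16} then introduced the open $5$-capacity of a two-terminal network and used it to obtain many more; see also~\cite{AKLM}. Goedgebeur, Mattiolo and Mazzuoccolo~\cite{GMM} observed that these constructions reduce to a wheel $W_n$ with a capacity on each edge, the hub representing the rest of the graph. Their main result \cite[Theorem~6.1]{GMM} decides when the circular flow number is at least $5$ under two hypotheses: the edges outside some even subgraph $J$ have the capacity of an ordinary edge, and all edges of $J$ have the same capacity. They left open the problem of removing the second hypothesis \cite[Problem~6.2]{GMM}, and we know of no later progress on it.

The aim of this paper is to remove both hypotheses. Our main result, Theorem~\ref{theo:summary}, covers every $n\ge3$ and every capacity function on $W_n$. The proof does not use a computer.

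The general answer contains phenomena that are absent for a constant capacity. In the theorem of~\cite{GMM}, apart from two capacities that fail at a single edge or vertex, only odd wheels force circular flow number $5$, and they do so for a parity reason. By contrast, take an \emph{even} wheel with ordinary rim edges, and give its spokes the capacities $(2,3)$ and $(1,2)\cup(3,4)$ alternately. The resulting graphs have circular flow number $5$, because in a smaller flow the fractional parts of the values would have to be strictly monotone all the way around the rim. Most of our work consists in finding all configurations of this kind.

The paper is organised as follows. Section~\ref{sect:edges} recalls what we need from~\cite{EMT16,GMM} and proves the upper bound $5$. Section~\ref{sect:constructions} turns the problem into a discrete one and presents the constructions. Section~\ref{sect:main} shows that there are no others. Section~\ref{sect:final} collects the results in Theorem~\ref{theo:summary} and works out two special cases.

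\section{Generalised edges and their lists}\label{sect:edges}

From now on flows take values in $\R/5\Z$, unless they are called nowhere-zero. An interval $(x,y)$ is the open arc running from $x$ to $y$ in the positive direction. We write $SI_5$ for the family of those unions of intervals with integer ends which are invariant under $x\mapsto-x$.

\begin{definition}
A {\bf generalised edge} is a graph with two distinct terminals. Its {\bf (open $5$-)capacity} is the set of values taken on an additional edge joining the terminals by the flows whose values on all original edges lie in $(1,4)$. A {\bf capacity function} on a graph $H$ is a map $\sigma\colon E(H)\to SI_5$. The family $H^\sigma$ consists of the graphs obtained from $H$ by replacing each edge $e$ with a generalised edge of capacity $\sigma(e)$. A flow $f$ of $H$ is {\bf $\sigma$-faithful} if $f(e)\in\sigma(e)$ for every edge $e$.
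\end{definition}

\begin{proposition}[\cite{EMT16,GMM}]\label{pro:known}
The capacities of generalised edges are exactly the members of $SI_5$. A graph $G\in H^\sigma$ satisfies $\Phi_c(G)<5$ if and only if $H$ has a $\sigma$-faithful flow.
\end{proposition}

As noted in~\cite{GMM}, the integer points of a capacity play no role here. We therefore split the non-integer values into three \emph{types}:
\[A=(4,0)\cup(0,1),\qquad B=(1,2)\cup(3,4),\qquad C=(2,3).\]
Each member of $SI_5$ either contains a given type or is disjoint from it. The \emph{list} $\La(e)$ of an edge $e$ is the set of types contained in $\sigma(e)$. An ordinary edge has capacity $(1,4)$ and list $\{B,C\}$.

\subsection{The upper bound}

The constructions of~\cite{GMM} are only shown there to have circular flow number at least $5$. Before any vertex is expanded, equality does not depend on Tutte's Conjecture.

\begin{proposition}\label{pro:upper}
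If $H$ has a nowhere-zero $5$-flow and no $\sigma(e)$ is empty, then $\Phi_c(G)\le5$ for all $G\in H^\sigma$.
\end{proposition}

\begin{proof}
A non-empty capacity contains an interval $(j,j+1)$ with $j\in\Z$. Take a flow realising a value in it, and lift its values to the real intervals $(1,4)$ and, on the additional edge, $(j,j+1)$. The net outflow at each vertex is then a multiple of $5$. The real functions with the same net outflows and with values in $[1,4]$ and $[j,j+1]$, respectively, form a polytope, which is integral by total unimodularity. Our lift is a convex combination of its integer points, so both $j$ and $j+1$ occur on the additional edge at such points. One of the two is non-zero modulo $5$.

Multiplying by the units of $\Z_5$, we can thus send any non-zero element of $\Z_5$ through the generalised edge using only non-zero values. Hence a nowhere-zero $\Z_5$-flow of $H$ extends to one of $G$, and $G$ has a nowhere-zero $5$-flow by Tutte's theorem~\cite{Tu}.
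\end{proof}

Wheels are Hamiltonian, so they have nowhere-zero $4$-flows and the proposition applies to them.

\section{Construction of graphs with circular flow number~5}\label{sect:constructions}

Let $n\ge3$. The rim edges of $W_n$ are $e_1,\dots,e_n$, oriented cyclically, with indices modulo $n$. The edges $e_{i-1}$ and $e_i$ meet at $v_i$, and the spoke $s_i$ is directed from the hub to $v_i$. We write the types of spokes in lower case, as $a,b,c$.

\subsection{Walks and labellings}

We represent the interval $(p,p+1)$ by the \emph{state} $p\in\Z_5$. The states $0,4$ have type $A$, the states $1,3$ have type $B$, and $2$ has type $C$. A \emph{step} $p\to q$ has \emph{difference} $d=q-p$ and is marked as \emph{rising} or \emph{falling}. Its spoke type is the type of $d$ if it is rising and the type of $d-1$ if it is falling:
\begin{equation}\label{eq:steps}
\begin{array}{c|ccccc}
d&0&1&2&3&4\\\hline
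\text{rising}&a&b&c&b&a\\
\text{falling}&a&a&b&c&b
\end{array}
\end{equation}
Thus $a$ allows the differences $0,\pm1$, the type $b$ allows all non-zero differences, and $c$ allows $\pm2$.

\begin{definition}
A {\bf walk} $k$ gives each $e_i$ a state $k_i$ whose type is in $\La(e_i)$, and marks each step $k_{i-1}\to k_i$ so that its spoke type is in $\La(s_i)$. It is {\bf mixed} if both marks occur, and {\bf rising} if all its steps are rising. We call $\La$ an {\bf obstruction} if it has no mixed walk.
\end{definition}

The next proof uses the acyclic orientation argument familiar from circular colouring, see~\cite{Gu}.

\begin{lemma}\label{lem:walk}
A graph $G\in W_n^\sigma$ has $\Phi_c(G)\ge5$ if and only if $\La$ is an obstruction.
\end{lemma}

\begin{proof}
A flow of $W_n$ is given by arbitrary values $x_i$ on the edges $e_i$, and it has value $x_i-x_{i-1}$ on $s_i$. Capacities are open, so if there is a $\sigma$-faithful flow, there is one without integer values. Write $x_i=k_i+\theta_i$ with $k_i\in\Z_5$ and $0<\theta_i<1$, and let $d=k_i-k_{i-1}$. The value on $s_i$ lies in $(d,d+1)$ if $\theta_i>\theta_{i-1}$, and in $(d-1,d)$ if $\theta_i<\theta_{i-1}$. Both inequalities occur around the rim, so we obtain a mixed walk.

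Conversely, the marks of a mixed walk define an acyclic orientation of an $n$-cycle. Hence there are numbers $\theta_i\in(0,1)$ satisfying the prescribed inequalities, and they give a $\sigma$-faithful flow. Now apply Proposition~\ref{pro:known}.
\end{proof}

To \emph{negate} a walk, we replace each state $p$ by $4-p$ and exchange the two marks. This preserves all types. To take its \emph{mirror image}, we negate it and reverse the direction of the rim. The mirror image of a rising walk is a rising walk for the reflected lists.

A \emph{labelling} selects a type from every list. At $v_i$ it shows a triple $XxY$, formed by the types of $e_{i-1},s_i,e_i$. A triple is \emph{admissible} unless it is one of
\[AaC,\quad CbC,\quad AcA,\quad BcC,\quad CcC\]
or the reverse of one of these. A labelling is \emph{admissible} if all its triples are. The triples $AaA$, $AbB$ and $BbA$ are called \emph{free}. A \emph{break} of a labelling is a rim edge of type $C$ or a vertex with a free triple. An admissible labelling is \emph{odd} if it has no break and an odd number of its spokes have type $b$ or $c$.

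\begin{lemma}\label{lem:label}
A labelling is the labelling of some walk if and only if it is admissible and not odd.
\end{lemma}

\begin{proof}
By \eqref{eq:steps}, the triples realised by a step are the admissible ones. Call the states $0,1$ positive and the states $3,4$ negative. An admissible triple which is free or has a rim edge of type $C$ puts no condition on signs. Any other one requires equal signs if its spoke has type $a$, and opposite signs otherwise. So signs can be chosen consistently exactly when there is a break or the number of sign changes is even.
\end{proof}

The \emph{core} $\La^*$ of $\La$ keeps in each list the types which that edge receives in some admissible labelling. Its lists are all empty or all non-empty. It is found by fixing in turn each type of one rim edge and propagating along the rim in both directions. By Lemma~\ref{lem:label}, $\La$ and $\La^*$ have the same walks.

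\subsection{Extensions of the known methods}

We say that $v_i$ \emph{excludes} the pair $(X,Y)$ if no $x\in\La(s_i)$ makes $XxY$ admissible. Let $\La^-$ be obtained from $\La$ by deleting $C$ from each rim list containing $B$. A non-empty rim list of $\La^-$ is a singleton, $\{A,B\}$ or $\{A,C\}$.

\begin{definition}\label{def:conflict}
A {\bf conflict} is a sequence $e_i,\dots,e_j$, with $i<j\le i+n$, such that $\La^-(e_i)=\{X_i\}$, $\La^-(e_j)=\{Y_j\}$, $\La^-(e_t)=\{X_t,Y_t\}$ for $i<t<j$, and $v_t$ excludes $(X_{t-1},Y_t)$ for $i<t\le j$.
\end{definition}

\begin{definition}\label{def:Aodd}
We call $\La$ {\bf $A$-odd} if
\begin{enumerate}[label=(\roman*)]
\item every rim list of $\La^-$ has two elements;
\item every spoke list is $\{a\}$ or $\{c\}$, and the number of lists $\{c\}$ is odd;
\item both rim lists next to a spoke $\{a\}$, and at least one of those next to a spoke $\{c\}$, equal $\{A,C\}$.
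\end{enumerate}
\end{definition}

\begin{definition}\label{def:signodd}
A non-empty core is {\bf sign-odd} if
\begin{enumerate}[label=(\roman*)]
\item no rim list contains $C$;
\item every spoke list is $\{a\}$ or a subset of $\{b,c\}$, and the number of the latter is odd;
\item at most one of the two rim lists next to a spoke $\{a\}$ contains $A$, and the two rim lists next to a spoke whose list contains $b$ are both $\{A\}$ or both $\{B\}$.
\end{enumerate}
\end{definition}

Conflicts generalise the configuration of~\cite{EMT16} in which two edges of capacity $(2,3)$ meet an ordinary edge at a vertex of degree $3$. Sign-odd cores generalise the odd cycle argument of~\cite{EMT16} and its extension to fans and connectors in~\cite{GMM}. We prove in Section~\ref{sect:main} that all three definitions describe obstructions.

\subsection{New methods}\label{sec:tight}

We write a list function as a cyclic word in which rim lists alternate with spoke lists. Lists with several types are put in brackets, and $\circ$ stands for $[ABC]$. A list function is \emph{contained} in a word if, after a rotation and possibly a reflection, each list is a subset of the corresponding list of the word. For $j\ge0$ put $L_j=BbB\,(cBbB)^j$, and define the following sets of words:
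\[
\begin{array}{ll}
\ca Z=\{aA,\ cBcA\},&\ca Y=\{[bc],\ c[AB]a\}\cup\{Uc:U\in\ca Z'\},\\[2pt]
\ca Z'=\{a[AB],\ c[AB]c[AB]\},\qquad&\ca Y'=\{cBa\}\cup\{Uc:U\in\ca Z'\}.
\end{array}
\]

\begin{definition}\label{def:tight}
The {\bf tight words} are the cyclic words $L_j\,U\,M\,\overleftarrow{V}$ with at least three rim edges, where $j\ge0$, $\overleftarrow V$ is $V$ read backwards, and $U,M,V$ are chosen from one row of Table~\ref{tab:tight}, together with the following eleven words:
\begin{itemize}
\item[(S1)] ${\circ}\,a\,{\circ}\,a\,{\circ}\,c$, \ ${\circ}\,[bc]\,{\circ}\,c\,{\circ}\,c$, \ ${\circ}\,a\,{\circ}\,c\,{\circ}\,c\,{\circ}\,c$ \ and \ $({\circ}\,c)^5$;
\item[(S2)] $A\,b\,[AB]\,b\,A\,w$, where $w$ is $b$, $cBa$ or $cBcBc$;
\item[(S3)] $([BC]\,b)^3$ and $[BC]\,b\,B\,b\,[BC]\,w$, where $w$ is $[bc]$, $c[AB]a$ or $c[AB]c[AB]c$.
\end{itemize}
\end{definition}

\begin{table}[htb!]
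\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c||c|c|c||l|l|}
\hline
&$U$&$M$&$V$&from the left&from the right\\\hline
(T1)&$\varepsilon$&$[ac]$&$\varepsilon$&$1^*$&$3^*$\\
(T2)&$cB$&$[ab]$&$cB$&$3^*$&$1^*$\\
(T3)&$\ca Z'$&$[bc]$&$cB$&$0^*,1$&$1^*$\\
(T4)&$\ca Z$&$[bc]$&$c[AB]$&$0^*$&$1^*,0$\\
(T5)&$\ca Z$&$[ab]$&$\varepsilon$&$0^*$&$3^*$\\
(T6)&$\ca Z'$&$a$&$\ca Z'$&$0^*,1$&$4^*,3$\\
(T7)&$\ca Z$&$b[AB]b$&$\ca Z$&$0^*$&$4^*$\\
(T8)&$\ca Y$&$[BC]$&$\ca Y$&$2^*,3$&$2^*,1$\\
(T9)&$\ca Y'$&$[ABC]$&$\ca Y'$&$2^*,3,4$&$2^*,1,0$\\\hline
\end{tabular}
\caption{The nine infinite families. Here $\varepsilon$ is the empty word, and $U$ and $V$ are chosen independently. The last two columns are used in the proof of Proposition~\ref{pro:tight}.}\label{tab:tight}
\end{table}

\begin{proposition}\label{pro:tight}
Every list function contained in a tight word is an obstruction.
\end{proposition}

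\begin{proof}
Consider a walk of $L_jUM\overleftarrow V$. After negating it if necessary, it has states $3,1,\dots,3,1$ on $L_j$, and the steps inside $L_j$ are rising. We follow the possible states along $U$, and put a star on a state if it can only be reached by rising steps. By \eqref{eq:steps}, before we intersect with the next rim list, the transitions are
\begin{gather*}
\{1^*\}\xrightarrow{c}\{3^*,4\},\qquad \{1^*\}\xrightarrow{a}\{0^*,1,2\},\qquad \{1^*\}\xrightarrow{[bc]}\{2^*,3,4,0\},\\
\{3^*,4\}\xrightarrow{c}\{0^*,1,2\},\qquad \{3^*,4\}\xrightarrow{a}\{2^*,3,4,0\},\\
\{3^*\}\xrightarrow{a}\{2^*,3,4\},\qquad\{0^*,1\}\xrightarrow{c}\{2^*,3,4\}.
\end{gather*}
This gives the column ``from the left'', which refers to the rim edge preceding $M$, or to $M$ itself in (T8) and (T9). The last column follows by mirror symmetry.

In (T1)--(T6), the spoke $M$ allows only the step between the two starred states, and only as a rising step. In (T7) the middle edge must have state $1$ or $3$, and both steps at it are rising. In (T8) and (T9) the only common state is $2^*$. So the walk is not mixed.

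In (S1), the values on the spokes cannot add up to zero. Indeed, $A+A\subseteq(3,2)$, $C+C\subseteq(4,1)$, $C+C+C\subseteq(1,4)$, and five real numbers in $(2,3)$ have their sum in $(10,15)$.

In (S2), we may assume that the first edge has state $0$. Going backwards along $w$ forces rising steps, and forces the state $4$ on the third edge. We finish as in (T7).

In (S3), the admissible labellings without $C$ are odd. Up to symmetry, the others are $CbBbBb$, $CbBbBcBa$, $CbBbBaAc$ and $CbBbBcBcAc$. Up to negation, their only walks are the rising walks $231$, $2313$, $2310$ and $23130$.
\end{proof}

\section{Main results}\label{sect:main}

An obstruction has no admissible labelling, or only odd ones, or some labelling that belongs to a walk. We treat these possibilities in this order.

\subsection{Lists with an empty core}

\begin{proposition}\label{pro:empty}
Suppose that no list of $\La$ is empty. Then $\La^*$ is empty if and only if $\La$ has a conflict or is $A$-odd.
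\end{proposition}

\begin{proof}
Changing a rim type from $C$ to $B$ keeps a labelling admissible, so we may work with $\La^-$. A conflict forces the types $X_i,\dots,X_{j-1}$ in succession and leaves no type for $e_j$. If $\La$ is $A$-odd, then the property of having type $A$ changes along the rim exactly at the spokes $\{c\}$, which is impossible as their number is odd.

For the converse, the inadmissible triples show that
\begin{equation}\label{eq:support}
\text{for all $X$, $x$ and $N\in\{B,C\}$, one of $XxA$ and $XxN$ is admissible.}
\end{equation}
Suppose first that some rim list is a singleton. The singletons cut the rim into paths, one of which, say $e_i,\dots,e_j$, has no admissible labelling. Follow the set of types that can be reached from $e_i$. By \eqref{eq:support} it is non-empty on $e_{i+1},\dots,e_{j-1}$. If it had two elements on one of these edges, then by \eqref{eq:support}, read backwards, every type of every later edge of the path would be reached. So it is always a singleton $\{X_t\}$, and we have a conflict.

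Now suppose that all rim lists have two elements. By \eqref{eq:support}, the pairs not excluded at $v_i$ contain a bijection from $\La^-(e_{i-1})$ to $\La^-(e_i)$. If the composition of these bijections around the rim is the identity, there is an admissible labelling. So it is the transposition. If some vertex allowed a pair outside its bijection, that pair and the other $n-1$ bijections would again give an admissible labelling. Hence every vertex excludes two pairs. A spoke list containing $b$, or both $a$ and $c$, excludes at most one pair. The list $\{a\}$ excludes two only if both rim lists are $\{A,C\}$, and then the bijection fixes $A$. The list $\{c\}$ excludes two only if some rim list is $\{A,C\}$, and then the bijection moves $A$. Thus $\La$ is $A$-odd.
\end{proof}

\subsection{Cores with only odd labellings}

\begin{proposition}\label{pro:odd}
All admissible labellings of a non-empty core $\La$ are odd if and only if $\La$ is sign-odd.
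\end{proposition}

\begin{proof}
Conditions (i) and (iii) of Definition~\ref{def:signodd} rule out breaks, and (ii) gives the parity. Conversely, let all admissible labellings be odd. Then (i) holds. Suppose that a spoke list contains $a$ and another type. Take an admissible labelling using the other type and change it to $a$. The result is admissible and has the opposite parity, a contradiction. This proves (ii).

If (iii) fails, the lists at some vertex contain a free triple. Use this triple, and give every other rim edge the type $B$ if possible and $A$ otherwise. At any other vertex, every spoke type is admissible unless both rim edges received $A$. In that case one of the two has list $\{A\}$, since $n\ge3$. An admissible labelling giving $A$ to the other one then shows that the spoke list contains $a$ or $b$. So there is an admissible labelling with a break, a contradiction.
\end{proof}

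\subsection{Rising walks}

For the rest of this section, $\La$ is a core and an obstruction, and it has an admissible labelling which is not odd. By Lemma~\ref{lem:label} and negation, \emph{every such labelling is the labelling of a rising walk}. In particular, if $C\in\La(e_i)$, then some rising walk has $k_i=2$. No walk has a step of difference $0$, since such a step could be given either mark.

\begin{lemma}\label{lem:shape}
As a cyclic sequence, a rising walk either alternates between $1$ and $3$, or consists of a possibly empty {\bf block} alternating between $1$ and $3$, followed by one of the {\bf caps}
\[0,\quad 4,\quad 04,\quad 014,\quad 034,\quad 2,\quad 02,\quad 24,\quad 024.\]
It has a cap exactly when its labelling has a break.
\end{lemma}

\begin{proof}
The breaks are the edges with state $2$ and the steps $0\to4$, $0\to p$ and $p\to4$, with $p\in\{1,3\}$. Suppose that there are two breaks. They divide the rim into two arcs, and negating the states on one arc gives a walk with the same labelling. If one of the breaks is $0\to4$, this creates a step of difference $0$, which is impossible.

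Otherwise, attach to each arc its inner steps, its steps to or from one of the two breaks with state $2$, and the free steps at its ends whose edge of type $A$ it contains. The steps attached to the negated arc become falling and the others remain rising. So one arc has no step attached. It is then a single edge with state $p$, between steps $0\to p\to4$. Any two breaks are related in this way, so there is no third one.

The steps which are not breaks and avoid the state $2$ are
\[4\to0,\quad4\to1,\quad4\to3,\quad1\to3,\quad3\to1,\quad1\to0,\quad3\to0.\]
A sequence of such steps consists of an optional $4$, an alternating block, and an optional $0$. Closing it up with no break, with one break, or with the pair $0\to p\to4$ gives the statement.
\end{proof}

\begin{lemma}\label{lem:local}
Let $k$ be a rising walk.
\begin{enumerate}[label=(\roman*)]
\item At a step of difference $1,2,3,4$, the spoke list is contained in $[bc]$, $[ac]$, $[ab]$, $[ac]$, respectively.
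\item At a step $3\to1$, neither rim list contains $A$. At a step $0\to3$, the first rim list does not contain $B$.
\item If $k$ has no cap, at most one spoke list contains $a$.
\item If $k$ has a cap, the spoke list at each step $3\to1$ is $\{b\}$, and no spoke has list $[ac]$.
\item If $k$ has a cap and $k'$ is a rising walk, then $k$ and $k'$ have the same difference at each spoke, except that a difference $1$ may be exchanged with a difference $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) says that no step can be marked as falling instead.

If we change a single state $k_i$ to $k_i+1$, the step entering $e_i$ becomes falling with the same spoke type. As $n\ge3$, some rising step is untouched. Hence:
\begin{itemize}
\item[(R)] if the type of $k_i+1$ is in $\La(e_i)$, no type in $\La(s_{i+1})$ allows the step $k_i+1\to k_{i+1}$.
\end{itemize}
The type $b$ allows $4\to1$ and $1\to3$, so (R) and its mirror image give (ii).

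The triple $BaB$ forces difference $0$. If $k$ has no cap, relabelling two spokes by $a$ would give a labelling which is not odd and contains this triple. This proves (iii). If $k$ has a cap, relabelling one spoke at a step $1\to3$ or $3\to1$ would do the same, because the break survives. So these spokes have lists $\{c\}$ and $\{b\}$, respectively.

To finish (iv), suppose that the spoke at a step $p\to q$ has list $[ac]$. This list allows every difference. By (R) and its mirror image, the type of $p+1$ is not in the first rim list, and the type of $q-1$ is not in the second. In particular, \emph{in every rising walk $p\ne4$ and $q\ne0$ at such a spoke}. By (i) and mirror symmetry, it remains to consider the steps $3\to2$, $0\to2$ and $0\to4$.

Let the step be $p\to2$, with $p\in\{3,0\}$. Call its edges $e^-$ and $e$, and let $e^+$ be the next edge. As $\La$ is a core, some admissible labelling $\mu$ gives the spoke the type not used by $k$, that is, $c$ if $p=3$ and $a$ if $p=0$. We know that $B\notin\La(e)$. Suppose that $\mu(e)=C$. If $p=3$, then $\mu(e^-)=A$, which was just excluded. If $p=0$, then $\mu(e^-)\neq B$ for the same reason, so $\mu$ contains $CaC$ and has a walk with a step of difference $0$. Hence $\mu(e)=A$.

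We may therefore change the state of $e$ in $k$ to $0$ or to $4$, and the step entering $e$ is still allowed. If $e^+$ has state $1$, we obtain the falling step $0\to1$ of type $a$. If it has state $3$, we obtain the falling step $4\to3$ of type $b$. So $e^+$ has state $4$. The spoke between $e$ and $e^+$ has list $\{c\}$, since otherwise we obtain the step $4\to4$. Thus $\mu(e^+)\in\{B,C\}$.

If $\mu(e^+)=B$, give $e$ and $e^+$ the states $0$ and $3$. The step $p\to0$ can be marked as rising, the step $0\to3$ is falling of type $c$, and the step leaving $e^+$ becomes falling with its old type. This walk is mixed. If $\mu(e^+)=C$, the rising walk of $\mu$ has the step $0\to2$ on $e,e^+$. It therefore enters the state $0$ at a spoke with list $[ac]$, which was excluded above.

Finally, let the step be $0\to4$. Neither rim list contains $B$, so a labelling which gives this spoke the type $c$ shows $AcC$ or $CcA$ there. Its rising walk has the step $0\to2$ or $2\to4$ at this spoke, contrary to the previous case and its mirror image. This proves (iv).

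By (i) and (iv), a step of $k$ of difference $2$ or $4$ has spoke list $\{c\}$ or $\{a\}$, which determines the difference of $k'$. At the other steps the list contains $b$, so the difference of $k'$ is $1$ or $3$ by (i). This proves (v).
\end{proof}

Suppose that $k$ has the cap $014$ or $034$. The middle state may be either $1$ or $3$, so Lemma~\ref{lem:local}(i),(ii) and mirror symmetry give the following fact.
\begin{itemize}
\item[(F)] The two spokes inside such a cap have list $\{b\}$, and its first and last edges do not have $B$ in their lists.
\end{itemize}

\subsection{The remaining cores are tight}

\begin{theorem}\label{teo:tight}
Let $\La$ be a core and an obstruction, with an admissible labelling which is not odd. Then $\La$ is contained in a tight word.
\end{theorem}

\begin{proof}
References (i)--(v) are to Lemma~\ref{lem:local}. In a rising walk with a cap, the spokes of type $a$ or $c$ have singleton lists by (i) and (iv). We use this throughout.

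\medskip\noindent
\emph{CASE 1: No rising walk has a step $3\to1$.}

Every rising walk has a cap, and its block is empty, $1$, $3$ or $13$. Up to mirror images, those whose cap is not $014$ or $034$ are the following.
\[
\begin{array}{l|l}
\text{walks}&\text{spoke types}\\\hline
132,\ 104,\ 102&aac\\
130,\ 302,\ 024&bcc\\
1304,\ 1302,\ 1024&accc\\
13024&ccccc
\end{array}
\]
In the second row, the step of type $b$ has difference $1$, so its list is contained in $[bc]$. If one of these walks occurs, $\La$ is therefore contained in a word (S1).

Otherwise no rising walk uses the state $2$, so no rim list contains $C$. By (F), the cap has lists contained in $Ab[AB]bA$. Up to a mirror image, the block is empty, $1$ or $13$. If it is empty, the last spoke has list $\{b\}$ by (i), as $AcA$ is not admissible. If not, each edge of the block meets an edge with list $\{A\}$ at a spoke $\{c\}$, and so it has list $\{B\}$. Hence $\La$ is contained in a word (S2).

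\medskip\noindent
\emph{CASE 2: Some rising walk $k$ has a step $3\to1$ at which a rim list contains $C$.}

By mirror symmetry, assume that $k_2=3$, $k_3=1$ and $C\in\La(e_3)$. Let $k'$ be a rising walk with $k'_3=2$. It has a cap, so (v) applies and gives $k'_2\in\{1,4\}$. By (ii), $k'_2=1$. Lemma~\ref{lem:shape} now gives $k'_1\in\{3,4\}$. If $k'_1=4$, then $n=3$, since $4$ directly follows $2$ in $k'$. In that case $k_1=1=k_3$ by (v), and $k$ has a step of difference $0$. So $k'_1=3$. Then $k_1\in\{0,2\}$ by (v), and $k_1=2$ by (ii) applied to $k'$.

Thus $k$ begins with $231$ and $k'$ begins with $312$. If $k_4=3$, then $k'_4=4$ by (v), and so $k_5\ne1$ by (ii). By Lemma~\ref{lem:shape}, $k$ is one of
\[231,\quad 2313,\quad 2310,\quad 23130.\]
By (ii) and (iv), the lists of $e_1,e_2,e_3$ are contained in $[BC]$, and $s_2,s_3$ have list $\{b\}$. If $C\in\La(e_2)$, some rising walk $k''$ has $k''_2=2$, and it must begin with $123$.

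Let $n=3$. If $k''$ exists, it has the step $3\to1$ at $s_1$, and $\La$ is contained in $([BC]b)^3$. If not, $\La$ is contained in $[BC]bBb[BC][bc]$ by (i).

Let $n\ge4$. The spokes other than $s_2,s_3$ have lists $\{a\}$ or $\{c\}$. If $k''$ existed, (v) would give $k''_3-k_3=k''_1-k_1$, that is, $2=-1$ in $\Z_5$. So $\La(e_2)=\{B\}$. Each of $e_4,\dots,e_n$ meets $e_1$ or $e_3$ at a spoke $\{c\}$. The lists of $e_1$ and $e_3$ do not contain $A$, so those of $e_4,\dots,e_n$ do not contain $C$. Hence $\La$ is contained in a word (S3); the walks $2313$ and $2310$ give reflections of the same word.

\medskip\noindent
\emph{CASE 3: Neither of the previous cases holds.}

Let $k$ be a rising walk with a step $3\to1$. By (ii), both rim lists at every such step are $\{B\}$. If $k$ has no cap, all rim lists are $\{B\}$, and (i) and (iii) show that $\La$ is contained in (T1) or (T2).

Let $k$ have a cap. Its block consists of an optional initial $1$, a sequence $31\cdots31$, and an optional final $3$. The lists on the middle part form a word $L_j$.

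\smallskip
\emph{CLAIM: The labelling $\lambda$ of $k$ is the only admissible labelling which is not odd.}

\smallskip
\emph{Proof of the Claim.} Let $k'$ be a rising walk. The only rising step with triple $BbB$ is $3\to1$, so $k'$ agrees with $k$ on $L_j$. Call an edge \emph{central} if it has state $2$ in $k$ or is the middle edge of a cap $014$ or $034$. There is at most one such edge. Every other edge is joined to $L_j$ by steps of types $a$ and $c$, so $k'$ agrees with $k$ on it by (v).

Suppose that the walks differ on the central edge. In a cap $014$ or $034$, both of them have state $1$ or $3$ there by (v), and their labellings coincide. If the central state of $k$ is $2$, both differences at it change. By (v) and Lemma~\ref{lem:shape}, they are $1,1$ in $k$ and $3,3$ in $k'$. This is impossible, as the two sums must be equal. The Claim follows.

\smallskip
In particular, $C$ belongs only to the list of an edge with state $2$. If the cap begins with $0$, the lists after $L_j$, up to and including that edge, are thus contained in a word of $\ca Z'$. If that edge has list $\{A\}$, they are contained in a word of $\ca Z$, because $AcA$ is not admissible. The mirror statement holds if the cap ends with $4$. We now go through the caps.

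\emph{Cap $0$, followed by $3$.} By (ii), the cap has list $\{A\}$. By (i), $\La$ is contained in (T5).

\emph{Cap $0$, followed by $1$.} The spoke at this step has list contained in $[bc]$. Suppose that its first rim list contains $B$ and its second contains $A$. Exchanging the types of these two edges in $\lambda$ gives another admissible labelling with a break, contrary to the Claim. So $\La$ is contained in (T3) or (T4).

\emph{Cap $4$.} This is the mirror image of the cap $0$.

\emph{Cap $04$.} The spoke inside the cap has list $\{a\}$, and $\La$ is contained in (T6).

\emph{Caps $014$ and $034$.} By (F), $\La$ is contained in (T7).

\emph{Caps containing $2$.} Let $e$ be the central edge and let $e^-$ precede it. According as $e^-$ has state $1$, $3$ or $0$, the lists between $L_j$ and $e$ are contained in $[bc]$, in $c[AB]a$, or in $Uc$ with $U\in\ca Z'$. The other side is symmetric. So if $A\notin\La(e)$, then $\La$ is contained in (T8).

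Otherwise, take an admissible labelling $\mu$ with $\mu(e)=A$. If $e^-$ has state $1$ in $k$, it has list $\{B\}$, and we relabel the spoke between $e^-$ and $e$ by $b$. If $e^-$ has state $3$ and $A\in\La(e^-)$, we relabel $e^-$ by $A$; the edge before it has list $\{B\}$. In both cases $\mu$ becomes an admissible labelling with a break and with type $A$ on $e$, contrary to the Claim. Hence the lists between $L_j$ and $e$ are contained in a word of $\ca Y'$. The same holds on the other side, and $\La$ is contained in (T9).
\end{proof}

\section{Final remarks}\label{sect:final}

We can now state the complete answer.

\begin{theorem}\label{theo:summary}
Let $n\ge3$, let $\sigma\colon E(W_n)\to SI_5$ be any capacity function, with lists $\La$, and let $G\in W_n^\sigma$. Then $\Phi_c(G)\ge5$ if and only if one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item some list is empty, or $\La$ has a conflict;
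\item $\La$ is $A$-odd;
\item the core $\La^*$ is non-empty and sign-odd;
\item the core $\La^*$ is non-empty and contained in a tight word.
\end{enumerate}
If no capacity is empty, then $\Phi_c(G)=5$ in these cases.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:walk}, we have to decide whether $\La$, or equivalently $\La^*$, is an obstruction. By Proposition~\ref{pro:empty}, the core is empty exactly in the cases (a) and (b), and then there is no walk. By Proposition~\ref{pro:odd}, it is non-empty and has only odd admissible labellings exactly in case (c), and again there is no walk. Any other core is an obstruction if and only if (d) holds, by Proposition~\ref{pro:tight} and Theorem~\ref{teo:tight}. The last sentence is Proposition~\ref{pro:upper}.
\end{proof}

Problem~6.2 of~\cite{GMM} is the special case in which $\sigma(e)=(1,4)$ outside an even subgraph. The next two corollaries show how differently the rim and the spokes behave. In both we assume that no capacity is empty and that $G\in W_n^\sigma$.

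\begin{corollary}
Let all spokes have capacity $(1,4)$. Then $\Phi_c(G)=5$ if and only if two consecutive rim edges have capacity $(2,3)$, or $n$ is odd and the rim lists are all $\{A\}$ or all $\{B\}$.
\end{corollary}

\begin{proof}
Each vertex excludes only $(C,C)$, so (a) is the first alternative and (b) does not occur. Suppose that (a) fails. Every spoke keeps $b$ in the core, and a rim edge loses a type only next to an edge with list $\{C\}$. So (c) is the second alternative. Any other obstruction would have a rising walk. All its differences would be $1$, since otherwise a step could be marked as falling, and Lemma~\ref{lem:shape} contains no such walk.
\end{proof}

\begin{corollary}\label{cor:spokes}
Let all rim edges have capacity $(1,4)$. Then $\Phi_c(G)=5$ if and only if the cyclic sequence of spoke lists satisfies one of the following:
\begin{enumerate}[label=(\arabic*)]
\item each list is $\{a\}$ or a subset of $\{b,c\}$, the number of the latter is odd, and of any two consecutive lists at least one is $\{c\}$;
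\item it is $(cb)^{j+1}$ or $(cb)^j\,c\,[ab]$, with $j\ge1$;
\item it is $aa\,c\,(bc)^j$, with $j\ge0$;
\item it is $bbb$.
\end{enumerate}
\end{corollary}

\begin{proof}
The core is obtained by deleting $C$ from the rim edges next to a spoke $\{c\}$. It is sign-odd exactly when (1) holds. In (2) it is contained in (T2), in (3) it is contained in (T9) or (S1), and in (4) it is contained in (S3).

Conversely, an obstruction which is not sign-odd has a rising walk, and no walk uses $0$ or $4$. We follow the proof of Theorem~\ref{teo:tight}. Case~1 leaves only the walk $132$, which gives $aac$. Case~2 leaves only $n=3$; there $e_2$ keeps $C$, which gives $bbb$. In Case~3, each edge at a step $3\to1$ has lost $C$, so its other spoke is $\{c\}$. This gives (2) if there is no cap. With the cap $2$, the block begins with $1$ and ends with $3$, which gives (3).
\end{proof}

The even wheels in Corollary~\ref{cor:spokes}(2) are instances of Problem~6.2 of~\cite{GMM}, with the even subgraph formed by all spokes and every second rim edge.

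Let $H$ be any graph with a chordless cycle whose vertices have degree $3$. Identifying the other vertices and deleting loops produces a wheel, and a faithful flow of $H$ induces one of that wheel. Theorem~\ref{theo:summary} thus lists all the ways in which the capacities on such a cycle and on the edges leaving it can, by themselves, force circular flow number at least $5$. As in~\cite{EMT16,GMM}, sufficiently connected graphs obtained in this way can be turned into snarks by expanding vertices, which does not decrease the circular flow number. Proposition~\ref{pro:upper} does not cover these expansions.

Our results do not settle the other question raised in~\cite{GMM}, namely whether the Petersen graph is the only cyclically $5$-edge-connected snark with circular flow number $5$. A snark of this kind cannot contain the usual generalised edge of capacity $(4,1)$, the Petersen graph minus an edge, since its interior is attached by only four edges.

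\end{document}
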